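# Optimal estimation of atomic interaction parameters with imperfect photon counters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photons that escape detection limit what can be learned from the fluorescence of an atom. We determine this limit exactly for a two-level emitter with decay rate $\Gamma$, observed for a time $T$ with efficiency $\eta$. Over all adaptive schemes that measure the light as it arrives, with arbitrary feedback on the atom, the optimal Fisher information about the Rabi frequency is $4\eta T/\Gamma$, less a transient given in closed form. Photon counting with a compensating drive reaches this value, and we construct an estimator with the matching error. For $\eta\ge1/2$, the rate cannot be raised by direct measurements on the atom or, in the absence of feedback, by joint measurements on stored light. For efficient detectors, a short delay line combined with feedback does raise it, to order $1/[(1-\eta)\Gamma]$.

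## I. Introduction

A driven atom reports on the field acting on it through the light that it scatters. In any real experiment only a fraction $\eta$ of this light is registered. The experimenter can respond by choosing another detector, adding control fields, or using the signal for feedback, and it is natural to ask how much sensitivity these measures can recover.

Kiilerich and Mølmer [1] obtained the Fisher information of photon counting from the distribution of waiting times between clicks. For the Rabi frequency $\Omega$ of a resonantly driven two-level atom and a perfect detector, they found $F=4T/\Gamma$ at long times. For imperfect detectors their evaluation is numerical, except in the limit $\eta\to0$, where it gives

$$F\simeq\frac{4\eta T}{\Gamma}\left(1+\frac{2\Omega^2}{\Gamma^2}\right)^{-3}.\tag{1}$$

Later works treated several decay channels, homodyne detection and records without a renewal structure [2–4]. For lossless emission, the quantum Fisher information can be calculated [5] and extracted with auxiliary quantum systems [6–8]. With loss, Yang *et al.* [9] compute it numerically for a prescribed drive, and they observe that for a two-level atom it stays below $\eta$ times its lossless value. Such proportionality is not universal: a nearly critical oscillator can retain almost all of its counting information at small $\eta$ [10].

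Feedback can change even the scaling with time. With a perfect counter and an auxiliary qubit, error correction gives $F\propto T^2$ [11]. The best bound known to us that allows feedback follows from the general theory of adaptive metrology [12,13], applied to the unobserved part of the decay as in [14,15]. It states that, for arbitrary controls and auxiliary systems,

$$F(\Omega)\le\frac{T}{(1-\eta)\Gamma}.\tag{2}$$

When the decay is entirely unobserved, this rate is reached by weak measurements applied directly to the atom [16,17]. Equation (2), however, stays positive as $\eta\to0$ and diverges as $\eta\to1$, so it does not settle what fluorescence detection can achieve.

Here we solve that optimization problem for *time-local* schemes, in which the light is measured as it arrives. They include counting, homodyne and heterodyne detection, adaptive local oscillators, and arbitrary feedback on the atom. For every $\Omega$, detuning, $T$ and $0<\eta\le1$, we show that

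$$\boxed{\ \sup_{\text{schemes}}F(\Omega)=F_*(T)\equiv\frac{4\eta}{\Gamma^2}\left(\Gamma T-3+4e^{-\Gamma T/2}-e^{-\Gamma T}\right)\le\frac{4\eta T}{\Gamma}.\ }\tag{3}$$

The upper bound lowers Eq. (2) by the factor $4\eta(1-\eta)$ for this class. The scheme that reaches it improves on Eq. (1) by $(1+2\Omega^2/\Gamma^2)^3$, which is $51^3$ for the value $\Omega=5\Gamma$ used in [1].

Section II defines the schemes. Section III shows how a single emission step redistributes Fisher information. In Sec. IV we prove Eq. (3), construct an optimal estimator, and examine which additional resources can exceed the limit. Section V summarizes the results and the remaining questions.

## II. Quantum trajectories with feedback

### A. Photon counting from a controlled two-level atom

Let $\sigma=|g\rangle\langle e|=(\sigma_x-i\sigma_y)/2$ and $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. With $\hbar=1$, the atom obeys

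$$\dot\rho=\mathcal L_t\rho=-i[H,\rho]+\Gamma\mathcal D[\sigma]\rho,\qquad H=-\delta\,\sigma^\dagger\sigma+\frac\Omega2\sigma_x+H_c(t),\tag{4}$$

where $H_c$ is a known control Hamiltonian. The unknown parameter $\theta$ is either $\Omega$ or $\delta$. In both cases the eigenvalues of $\partial_\theta H$ differ by one. The initial state is independent of $\theta$. We write $\gamma=(1-\eta)\Gamma$ for the unobserved decay rate.

A useful control cancels the detuning and subtracts a known amplitude $\Omega_c$ from the drive, leaving $H=\varepsilon\sigma_x/2$ with $\varepsilon=\Omega-\Omega_c$. Until a photon counter clicks, the unnormalized state evolves as $\dot{\tilde\rho}=\mathcal L\tilde\rho-\eta\Gamma\sigma\tilde\rho\sigma^\dagger$ [1]. In terms of $n=\mathrm{Tr}\,\tilde\rho$ and $v=\mathrm{Tr}\,\sigma_y\tilde\rho$,

$$\dot n=-\eta\Gamma\tilde\rho_{ee},\qquad \dot{\tilde\rho}_{ee}=\frac\varepsilon2v-\Gamma\tilde\rho_{ee},\qquad \dot v=\varepsilon(n-2\tilde\rho_{ee})-\frac\Gamma2v.\tag{5}$$

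Each click prepares $|g\rangle$, so the waiting times are independent, with density $w(\tau)=\eta\Gamma\tilde\rho_{ee}(\tau)$.

### B. General time-local detection

We use the standard time-bin description of continuous measurement [18,19]. Divide $[0,T]$ into bins of length $\Delta t$ and put $p=1-e^{-\Gamma\Delta t}$. Each bin has three steps.

(*i*) An arbitrary channel, such as a pulse or a reset, acts on the atom and is followed by $e^{-iH\Delta t}$.

(*ii*) The atom decays into a collected mode and a lost mode, both initially empty:

$$|g\rangle\to|g,0,0\rangle,\qquad|e\rangle\to\sqrt{1-p}\,|e,0,0\rangle+\sqrt{\eta p}\,|g,1,0\rangle+\sqrt{(1-\eta)p}\,|g,0,1\rangle.\tag{6}$$

(*iii*) An arbitrary generalized measurement with finitely many outcomes is made on the collected mode, which is then discarded.

The channel, $H_c$ and the measurement may depend in any way on earlier outcomes, but not explicitly on $\theta$. A *time-local scheme* is one whose record distribution is, for each $\theta$, a weak limit of such distributions as $\Delta t\to0$, possibly after classical data processing. The usual jump and diffusive quantum trajectories arise in this way.

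We may assume that all measurement elements have rank one. Splitting them into rank-one parts, and letting the controller ignore the extra label, produces a record that contains the original one.

## III. Fisher information

### A. Information in the record and in the atom

A prime will denote $\partial_\theta$. The Fisher information of the record $D$ is $F=\sum_DP'(D)^2/P(D)$, with terms of zero probability omitted.

Given the past, let outcome $x$ of a bin have probability $q_x$, and let $I=\sum_xq_x'^2/q_x$. The conditional scores $q_x'/q_x$ have zero conditional mean, so those of different bins are uncorrelated. Hence $F$ is the sum over bins of the expectation of $I$.

Information that has not yet been emitted resides in the conditional atomic state $\rho=(1+\mathbf r\cdot\boldsymbol\sigma)/2$. Its quantum Fisher information is [20,21]

$$J=|\mathbf r'|^2+\frac{(\mathbf r\cdot\mathbf r')^2}{1-|\mathbf r|^2},\tag{7}$$

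where the second term is absent for a pure state. We write $j=\sqrt J$ and use three standard properties.

First, $J$ cannot increase under a $\theta$-independent channel, and it bounds the Fisher information of any measurement.

Second, if a measurement leaves conditional states with values $j_x$, then

$$I+\sum_xq_xj_x^2\le j^2,\tag{8}$$

because the left side is the quantum Fisher information of outcome and atom together [22].

Third, for fixed $\rho$, the quantity $j$ is a seminorm in $\rho'$. For $\rho'=-i[G,\rho]$, it is at most the difference between the eigenvalues of $G$.

The unitary $U=e^{-iH\Delta t}$ maps $\rho'$ to $U(\rho'-i[G,\rho])U^\dagger$, with $G=\int_0^{\Delta t}e^{iHt}H'e^{-iHt}dt$. The eigenvalues of $G$ differ by at most $\Delta t$. Step (*i*) therefore increases $j$ by at most $\Delta t$, whatever the control.

### B. Fisher information and spontaneous emission

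Consider a decay step in which the excitation survives with probability $\kappa$, so that $|e\rangle\to\sqrt\kappa\,|e,0\rangle+\sqrt{1-\kappa}\,|g,1\rangle$.

Suppose first that the photon is not observed. With $P=\rho_{ee}$, $c=\rho_{eg}$ and $d=\sqrt{\det\rho}$, Eq. (7) reads

$$J=4\left(P'^2+|c'|^2+d'^2\right).$$

For a pure state we set $d'=0$. The relation $(\det\rho)'=2dd'$ then remains valid, since the determinant is at a minimum.

The decay maps $P\to\kappa P$, $c\to\sqrt\kappa\,c$ and $d^2\to\kappa[d^2+(1-\kappa)P^2]$. The new value of $d'^2$ is either zero or

$$\kappa\frac{[dd'+(1-\kappa)PP']^2}{d^2+(1-\kappa)P^2}\le\kappa\left[d'^2+(1-\kappa)P'^2\right],$$

by the Cauchy–Schwarz inequality. Adding $\kappa^2P'^2+\kappa|c'|^2$ gives

$$J_{\rm after}\le\kappa J.\tag{9}$$

The general contraction bound for qubit channels in [23] would give $\sqrt\kappa$ here, which is too weak for our purpose.

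Suppose next that the emitted mode is measured. Its state is obtained from $\rho$ by the same map, with $\kappa$ replaced by $1-\kappa$. Equation (9) thus implies

$$I\le(1-\kappa)j^2.\tag{10}$$

We also need the effect of the measurement on the mean of $j$. For a family of positive semidefinite $2\times2$ matrices $A$, define

$$Q[A]=\frac{[(\det A)']^2}{\det A}-4\det(A'),$$

omitting the first term when $A$ is singular. Equation (7) says that $J=Q[\rho]$. For a positive scalar function $f$, the identity

$$\det(fA'+f'A)=f^2\det(A')+ff'(\det A)'+f'^2\det A$$

gives $Q[fA]=f^2Q[A]$. For a fixed matrix $K$, multiplicativity of the determinant gives $Q[KAK^\dagger]=|\det K|^2Q[A]$. The conditional state $K_x\rho K_x^\dagger/q_x$ therefore satisfies

$$q_xj_x=|\det K_x|\,j.$$

A rank-one outcome, described by the bra $\alpha_x\langle0|+\beta_x\langle1|$, has

$$K_x=\alpha_x\left(|g\rangle\langle g|+\sqrt\kappa\,|e\rangle\langle e|\right)+\beta_x\sqrt{1-\kappa}\,\sigma.$$

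This matrix is triangular, with determinant $\alpha_x^2\sqrt\kappa$. Completeness of the measurement gives $\sum_x|\alpha_x|^2=1$, and hence

$$\sum_xq_xj_x=\sqrt\kappa\,j.\tag{11}$$

*The mean of $\sqrt J$ decays by the same factor for every rank-one measurement on the light.* Analogous determinant rules govern the concurrence under local filtering and along quantum trajectories [24,25].

We now combine these facts. Equation (6) is an unobserved decay with $\kappa_1=1-(1-\eta)p$, followed by an observed one with $\kappa_2=(1-p)/\kappa_1$. If a bin starts with the value $j$, the value $\tilde j$ just before the observed decay obeys $\tilde j\le\sqrt{\kappa_1}(j+\Delta t)$. For $0\le a\le1$ and $b\ge0$,

$$\begin{aligned}I+\sum_xq_x(aj_x^2+bj_x)&\le(1-a)I+a\tilde j^2+b\sqrt{\kappa_2}\,\tilde j\\&\le(1-\kappa_2+a\kappa_2)\tilde j^2+b\sqrt{\kappa_2}\,\tilde j\\&\le[\eta p+(1-p)a](j+\Delta t)^2+b\sqrt{1-p}\,(j+\Delta t).\end{aligned}\tag{12}$$

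The first line uses Eqs. (8) and (11), the second uses Eq. (10), and the third uses $\kappa_1(1-\kappa_2)=\eta p$.

## IV. Results

### A. The sensitivity limit at finite detector efficiency

Define $V_0=0$ and

$$V_{k+1}(j)=\eta p\,(j+\Delta t)^2+V_k\!\left(\sqrt{1-p}\,(j+\Delta t)\right).\tag{13}$$

Each $V_k$ is a polynomial of degree at most two with nonnegative coefficients. The coefficient of $j^2$ obeys $a_{k+1}=\eta p+(1-p)a_k$, so $0\le a_k\le\eta$. Equation (12) therefore applies and gives

$$I+\sum_xq_xV_k(j_x)\le V_{k+1}(j).$$

By induction, the expected information gathered in the last $k$ bins, conditioned on any past, is at most $V_k(j)$.

Initially $j=0$. Iterating Eq. (13), we obtain

$$F\le F_{\Delta t}\equiv\eta p\sum_{k=1}^{T/\Delta t}m_k^2,\qquad m_k=\Delta t\,\frac{1-e^{-k\Gamma\Delta t/2}}{1-e^{-\Gamma\Delta t/2}}.$$

As $\Delta t\to0$, the right side converges to

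$$\eta\Gamma\int_0^Tm(t)^2dt=F_*(T),\qquad m(t)=\frac2\Gamma\left(1-e^{-\Gamma t/2}\right).\tag{14}$$

The bound passes to the limiting record. For a fixed time-bin scheme, the probabilities are analytic in $\theta$ and the bound holds at every $\theta$. Integration over $\theta$ gives the Hellinger-distance estimate

$$\left\|\sqrt{P_{\theta_1}}-\sqrt{P_{\theta_2}}\right\|_2^2\le\tfrac14F_{\Delta t}\,(\theta_1-\theta_2)^2.$$

This distance cannot increase under data processing, and it is lower semicontinuous under weak convergence. The limiting distributions thus obey the same estimate with $F_*$. Letting $\theta_2\to\theta_1$ and using Fatou's lemma yields $F\le F_*(T)$ for every time-local scheme.

The argument applies equally to $\theta=\delta$, so $F_*(T)$ also bounds the information about the detuning.

### B. Reaching the limit by photon counting

Let $\theta=\Omega$, start in $|g\rangle$, and use the control of Sec. II A. Equation (5) gives $\tilde\rho_{ee}(t)=\varepsilon^2m(t)^2/4+O(\varepsilon^4)$. The probability of at least one click is the analytic function

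$$q(\varepsilon)=\tfrac14\varepsilon^2F_*(T)+O(\varepsilon^4).$$

For $\varepsilon\ne0$, this binary outcome alone carries the information

$$\frac{q'^2}{q(1-q)}=F_*(T)+O(\varepsilon^2).$$

Choosing $\Omega_c$ close to $\Omega$ completes the proof of Eq. (3).

An atom held near its ground state is thus an optimal probe. For $\eta=1$, the rate $4/\Gamma$ found in [1] cannot be improved by any time-local detection with feedback.

### C. An estimator achieving the Cramér–Rao bound

The preceding choice of $\Omega_c$ uses knowledge of $\Omega$. We now assume only that $\Omega$ lies in a known interval of length $L$. We locate it roughly and then work slightly away from exact cancellation, following the idea of displaced-null measurements [26].

We first need a bound on count fluctuations that is uniform in $\varepsilon$. By Eq. (5), the Laplace transform of the waiting time density satisfies

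$$\frac1{\hat w(s)}=1+\mu s+c_2s^2+c_3s^3,$$

$$\mu=\frac{\Gamma^2+2\varepsilon^2}{\eta\Gamma\varepsilon^2},\qquad c_2=\frac3{\eta\varepsilon^2},\qquad c_3=\frac{2c_2}{3\Gamma}.$$

Since $\mu\ge2/\Gamma$, expansion in $s$ gives

$$\langle\tau\rangle=\mu,\qquad\langle\tau^2\rangle=2(\mu^2-c_2)\le2\mu^2,\qquad\langle\tau^3\rangle=6(\mu^3-2\mu c_2+c_3)\le6\mu^3.$$

Let $N$ be the count in a run of duration $t$ starting from $|g\rangle$, and let $t+\xi$ be the time of click $N+1$. Lorden's inequalities for renewal processes [27] state that $\langle\xi\rangle\le\langle\tau^2\rangle/\mu$ and $\langle\xi^2\rangle\le4\langle\tau^3\rangle/(3\mu)$ for every $t$. Here they give $\langle\xi\rangle\le2\mu$ and $\langle\xi^2\rangle\le8\mu^2$.

Put $Z=N+1-(t+\xi)/\mu$. Wald's first and second identities give

$$\langle Z^2\rangle=\frac{\mathrm{Var}\,\tau}{\mu^2}\langle N+1\rangle\le\frac t\mu+2.$$

Now $N-t/\mu=Z+(\xi/\mu-1)$, and the last term has mean square at most 9. With the count rate $R(\varepsilon)=1/\mu$, we obtain

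$$\left\langle(N-Rt)^2\right\rangle\le\left(\sqrt{Rt}+5\right)^2.$$

Suppose $\varepsilon$ lies in a closed interval $W\subset(0,\infty)$. Let $\hat\varepsilon$ be the point of $W$ for which $R(\hat\varepsilon)$ is closest to $N/t$. Because $R$ is increasing,

$$\left\langle(\hat\varepsilon-\varepsilon)^2\right\rangle\le\frac{(\sqrt{Rt}+5)^2}{t^2\,(\min_WR')^2}.\tag{15}$$

The protocol has two stages. We describe it for large $T$, in units where $\Gamma=1$.

(*i*) Choose $\Omega_c$ so that $\varepsilon\in W=[1,1+L]$. Make three runs of duration $T^{0.9}$, each from $|g\rangle$, and let $\Omega_1$ be the median of the three estimates $\Omega_c+\hat\varepsilon$. By Eq. (15) and Chebyshev's inequality, each estimate errs by more than $T^{-0.1}$ with probability $O(T^{-0.7})$. The median does so only if two runs do, which has probability $O(T^{-1.4})$.

(*ii*) Put $\varepsilon_0=T^{-0.05}$ and $\Omega_c=\Omega_1-\varepsilon_0$. Reset the atom and count for the remaining time $t=T[1-o(1)]$. Report $\hat\Omega=\Omega_c+\hat\varepsilon$, using $W=[\varepsilon_0-T^{-0.1},\,\varepsilon_0+T^{-0.1}]$.

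If the first stage succeeds, then $\varepsilon\in W$. Throughout this interval $R=\eta\varepsilon_0^2[1+o(1)]$ and $R'=2\eta\varepsilon_0[1+o(1)]$, while $Rt\to\infty$. The right side of Eq. (15) is then $[1+o(1)]/(4\eta T)$. If the first stage fails, the error is at most $L+1$, and this event contributes only $O(T^{-1.4})$.

Restoring units, we have, uniformly over the initial interval,

$$\left\langle(\hat\Omega-\Omega)^2\right\rangle\le\frac{\Gamma}{4\eta T}\,[1+o(1)].\tag{16}$$

Conversely, the van Trees inequality [28] bounds the prior-averaged squared error below by $1/(\langle F\rangle+F_{\rm prior})$. A cosine-squared prior on the interval has $F_{\rm prior}=4\pi^2/L^2$. Every time-local scheme and every estimator, biased or not, therefore has a worst-case mean squared error of at least $1/[F_*(T)+4\pi^2/L^2]$. The constant in Eq. (16) is optimal.

### D. Direct measurements on the atom

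Now allow, between bins, arbitrary weak or projective measurements on the atom itself, with ideal readout. For $\eta\ge1/2$, define

$$V(j)=j^2+bj,\qquad b=\frac{8\eta-4}{\Gamma}\ge0.$$

For a direct measurement, Eq. (8) and Jensen's inequality give $I+\sum_xq_xV(j_x)\le V(j)$. For a time bin, Eq. (12) with $a=1$ gives

$$I+\sum_xq_xV(j_x)-V(j)\le\left[\frac{4\eta}\Gamma-\gamma\left(j-\frac2\Gamma\right)^2\right]\Delta t+O(\Delta t^2)(1+j^2).$$

The root mean square of $j$ grows by at most $\Delta t$ per bin, so $\langle j^2\rangle\le T^2$. We average, sum over all steps, use $V\ge0$, and take the limit as in Sec. IV A. The result is again $F\le4\eta T/\Gamma$.

For $\eta<1/2$, direct access does help. Weak measurements can implement an additional, perfectly monitored decay at the rate $(1-2\eta)\Gamma$, as in the protocols of [16,17]. The atom then has total decay rate $2\gamma$ and overall efficiency $1/2$. Equation (3) gives the long-time rate $1/\gamma$, which saturates Eq. (2).

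The optimum with direct measurements is therefore

$$\lim_{T\to\infty}\frac{\sup F(\Omega)}T=\begin{cases}1/[(1-\eta)\Gamma],&\eta\le1/2,\\[2pt]4\eta/\Gamma,&\eta\ge1/2.\end{cases}\tag{17}$$

### E. Optical memory without feedback

Spectral filters and coherent absorbers are not time-local. To include them, fix any control $H_c(t)$ in advance and allow an arbitrary joint measurement on all the collected light and the final atom. We show that its information about $\Omega$ is still at most $4\eta T/\Gamma$ when $\eta\ge1/2$.

The quantum Fisher information $F_Q$ of these systems is bounded by that of any purification [29]. Let $\vartheta$ be the deviation of $\Omega$ from the working point. We choose the purification $|\Psi_\vartheta\rangle$ in which the lost field is displaced by the amplitude $i\vartheta u/\sqrt\gamma$, where $0\le u\le1/2$. For $\eta=1$ we take $u=0$ and omit the displacement. This state is generated by

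$$L_1=\sqrt{\eta\Gamma}\,\sigma,\qquad L_2=\sqrt\gamma\,\sigma+\frac{i\vartheta u}{\sqrt\gamma},\qquad H_\vartheta=H_0+(1-u)\frac\vartheta2\sigma_x.$$

The overlap $\langle\Psi_0|\Psi_\vartheta\rangle$ equals $\mathrm{Tr}\,\varrho(T)$, where $\varrho(0)=\rho(0)$ and [5]

$$\dot\varrho=-iH_\vartheta\varrho+i\varrho H_0+\sum_k\left(L_{k\vartheta}\varrho L_{k0}^\dagger-\tfrac12L_{k\vartheta}^\dagger L_{k\vartheta}\varrho-\tfrac12\varrho L_{k0}^\dagger L_{k0}\right).$$

In the present case this becomes

$$\dot\varrho=\mathcal L_t\varrho-i\vartheta\mathcal M\varrho-\frac{\vartheta^2u^2}{2\gamma}\varrho,\qquad\mathcal M\varrho=\tfrac12\sigma_x\varrho-u(\sigma\varrho+\varrho\sigma^\dagger).$$

Note that $\mathrm{Tr}\,\mathcal M\varrho=(\frac12-u)\mathrm{Tr}\,\sigma_x\varrho$. Expanding to second order, and using $|\langle\Psi_0|\Psi_\vartheta\rangle|^2=1-F_\Psi\vartheta^2/4+o(\vartheta^2)$, we find

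$$F_\Psi=\frac{4u^2T}\gamma+8\left(\tfrac12-u\right)\int_0^T\!dt\int_0^t\!ds\;\mathrm{Tr}\left[\sigma_x\Phi_{t,s}X_s\right].\tag{18}$$

Here $\Phi_{t,s}$ is the propagator of Eq. (4), and $X_s$ is the Hermitian part of $\mathcal M\rho-\rho\,\mathrm{Tr}\,\mathcal M\rho$ at time $s$. Explicitly, $X_s=\mathbf h\cdot\boldsymbol\sigma/2$ with

$$\mathbf h=\left(\tfrac12-u\right)(\mathbf e_x-r_x\mathbf r)-u\,\mathbf e_y\times\mathbf r.$$

Both $\mathbf e_x-r_x\mathbf r$ and $\mathbf e_y\times\mathbf r$ have length at most one, so $|\mathbf h|\le1/2$. Under Eq. (4), the Bloch vector of a traceless operator is rotated by the Hamiltonian and damped at a rate of at least $\Gamma/2$. The integrand in Eq. (18) is thus at most $\frac12e^{-\Gamma(t-s)/2}$, and

$$F_Q\le\frac{4T}\Gamma\left(\frac{u^2}{1-\eta}+1-2u\right).$$

For $\eta\ge1/2$ we may choose $u=1-\eta$, which gives

$$F_Q\le\frac{4\eta T}{\Gamma}.\tag{19}$$

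Section IV B shows that this rate is sharp. For a constant resonant drive the lossless rate is $4/\Gamma$. Equation (19) therefore proves the inequality observed numerically in [9] for the long-time rates at $\delta=0$ and $\eta\ge1/2$.

### F. Optical memory with feedback

For $\eta\ge1/2$, neither feedback nor optical memory alone can beat the rate $4\eta/\Gamma$. We finally show that together they can, once the detector is efficient enough. The construction combines two known ideas: fast $\pi$ pulses remove the no-jump back action [30], and mixing an emission channel with an excitation channel makes the jumps unitary [31].

Use $H=\varepsilon\sigma_x/2$ and apply a $\sigma_x$ pulse after every bin. Delay the collected light from the first bin of each pair by $\Delta t$, overlap it with that from the second on a balanced beam splitter, and count both outputs.

The pulses commute with the signal. Leaving the signal aside, the Kraus operators for a pair of bins are:

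- $\sqrt{1-p}\,\mathbb 1$ if no photon is emitted;
- $\sqrt{\eta p/2}\,(\sqrt{1-p}\,\sigma\pm\sigma^\dagger)$ if one photon is emitted and counted;
- $\sqrt{(1-\eta)p(1-p)}\,\sigma$ or $\sqrt{(1-\eta)p}\,\sigma^\dagger$ if one photon is emitted and lost.

Two-photon events have probability $O(\Delta t^2)$. To leading order the two click operators are proportional to $\sigma_x$ and $\sigma_y$, and we undo each click with the corresponding pulse. Averaging over outcomes and letting $\Delta t\to0$ leaves

$$\dot\rho=-i\frac\varepsilon2[\sigma_x,\rho]+\frac\gamma2\left(\mathcal D[\sigma]+\mathcal D[\sigma^\dagger]\right)\rho.$$

The maps are analytic in $\varepsilon$ and converge locally uniformly for complex $\varepsilon$, so their derivatives also converge.

The Bloch equations are $\dot r_y=-\varepsilon r_z-\gamma r_y/2$ and $\dot r_z=\varepsilon r_y-\gamma r_z$. Starting from $|g\rangle$, we have $r_x=0$ and, to first order in $\varepsilon$,

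$$r_y(t)=\frac{2\varepsilon}\gamma\left(e^{-\gamma t/2}-e^{-\gamma t}\right).$$

At $t_1=\gamma^{-1}\ln2$ this equals $(\sqrt2-1)\varepsilon/\gamma$.

To read it out, apply the rotation $(r_x,r_y,r_z)\to(r_z,r_x,r_y)$, stop the pulses, and count photons for a time $t_2$. Equation (5) now starts from $v=0$, so the drive affects $\tilde\rho_{ee}$ only at second order. With $\bar\eta=\eta(1-e^{-\Gamma t_2})$, the probability of at least one click is

$$q=\frac{\bar\eta}2\left[1+(\sqrt2-1)\frac\varepsilon\gamma\right]+O(\varepsilon^2).$$

Reset the atom and repeat. At $\varepsilon=0$, the readout results alone give, over whole cycles,

$$\frac FT=\frac{\bar\eta}{2-\bar\eta}\;\frac{3-2\sqrt2}{\gamma\,(\ln2+\gamma t_2)}.\tag{20}$$

For $\eta=0.96$ and $t_2=3/\Gamma$, this exceeds $4.4/\Gamma$, more than any time-local scheme can obtain even with a perfect detector. For $\eta=0.99$ and $t_2=4/\Gamma$, it exceeds $22/\Gamma$.

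As $\eta\to1$ with $\Gamma t_2=-\ln(1-\eta)$,

$$\frac FT\sim\frac{3-2\sqrt2}{\ln2}\,\frac1{(1-\eta)\Gamma}.$$

The prefactor is greater than $0.247$, so the scheme is asymptotically within a factor $4.1$ of the universal bound (2). At $\eta=1$ we have $r_y=\varepsilon t_1$ to first order, and a single long cycle gives $F\sim T^2$. A delay line of arbitrarily short storage time can thus replace the auxiliary qubit and entangling gates of [11].

## V. Conclusion and outlook

We have found the largest Fisher information about the Rabi frequency that time-local detection and feedback can extract from a two-level atom, for every efficiency and observation time. The limit arises because no measurement of the outgoing light can slow the mean decay of $\sqrt J$. Photon counting with a compensating drive reaches it, with an asymptotically minimax mean squared error $\Gamma/(4\eta T)$. For $\eta\ge1/2$, the same rate remains optimal with direct atomic measurements, or with optical memory and no feedback. At high efficiency, optical memory and feedback together exceed it by an unbounded factor.

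Three questions remain open. We have not established Eq. (19) for $\eta<1/2$. The exact optimum with both optical memory and feedback is undetermined. For the detuning, we have proved the upper bound but not its attainability. Our model also assumes ideal pulses and neglects dark counts, dephasing and feedback latency. Dark counts in particular will favor a finite residual drive and should be included in an experimental design.
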